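\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\rm E}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\tr}{{\rm Trace}}

\title{Laplacian eigenvalues of hypergraphs\\ from random samples of constant degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider an $r$-uniform hypergraph on $n$ vertices in which every $s$-set lies
in $D$ edges or in none, and keep each edge independently with probability
$d/D$. For bounded $d$, the $s$-th Laplacian of the sample does not approximate
that of the host. We show that the eigenvalues $\lambda_i^{(s)}$ of the host can
still be read from the non-backtracking matrix of the $s$-walks of the sample.
Let $1\leq s\leq r/2$ and $\mu={r-s\choose s}d$, where
$1\leq\mu\leq(\log n)^{O(1)}$. After short cycles are pruned, almost surely the
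eigenvalues of this matrix outside the disc of radius $(1+\epsilon)\sqrt\mu$ are
real and match the numbers $\mu(1-\lambda_i^{(s)})$ one by one, with error
$o(1)$. We assume only that every $(s+1)$-set has expected degree at most $\eta$,
where $\log(1/\eta)\gg(\log\log n)^3$. Nothing is assumed about the rank or the
eigenvectors of the host, and the result is new even for graphs.

We also treat tight walks ($s>r/2$). For every $1\leq s\leq r-1$ and every
constant branching number $\mu>1$, the random hypergraph $H^r(n,p)$ is
asymptotically Ramanujan at level $s$: with no pruning, one eigenvalue is
$\mu+o(1)$ and all others have modulus at most $\sqrt\mu+o(1)$.
\end{abstract}

\section{Introduction}
Since the work of F\"uredi and Koml\'os \cite{fk}, a basic question about a random
graph has been how closely its spectrum follows that of its expectation. If the
edges are independent and all expected degrees are much larger than $\log n$,
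then the two Laplacian spectra are close, whatever the expectation is
\cite{oliveira,cr}. Much sharper general results hold at polylogarithmic degree
\cite{bvh}. At constant degree these statements fail. Vertices of high degree
govern the adjacency spectrum \cite{ks}, and small components destroy the
spectral gap of the Laplacian.

Krzakala et al.\ \cite{redemption} proposed to use the non-backtracking matrix in
this range. Bordenave, Lelarge, and Massouli\'e \cite{blm} proved that for
$G(n,d/n)$ with $d>1$ this matrix has one eigenvalue $d+o(1)$, while all others
have modulus at most $\sqrt d+o(1)$. They also showed that in a block model the
eigenvalues outside this disc are asymptotically those of the expected adjacency
matrix. Their theorem was extended to graphons \cite{als}, to matrix completion
\cite{bcn}, and by Stephan and Massouli\'e \cite{sm} to weighted inhomogeneous
graphs. These results concern expectations of low, or approximately low, rank.
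For example, \cite{sm} requires rank $n^{o(1)}$, delocalized eigenvectors, and
edge probabilities at most $n^{-1+o(1)}$. It does not apply to a random subgraph
of constant degree of any host of degree $n^{0.99}$.

For an $r$-uniform hypergraph, Lu and Peng \cite{rwalk} introduced random
$s$-walks and Laplacians ${\cal L}^{(s)}$ for $1\leq s\leq r-1$. In the
\emph{loose} case $s\leq r/2$, give two disjoint $s$-sets the weight equal to the
number of edges containing both. Then ${\cal L}^{(s)}$ is the normalized
Laplacian of this weighted graph; we denote its eigenvalues by
$\lambda_0^{(s)}\leq\lambda_1^{(s)}\leq\cdots$. For the binomial random
hypergraph $H^r(n,p)$, with $p$ bounded away from $1$ and
$d={n-s\choose r-s}p\gg\log^4n$, they proved \cite{lp} that almost surely
\begin{equation}\label{eq:lp}
|\lambda_i^{(s)}(H^r(n,p))-\lambda_i^{(s)}(K_n^r)|\leq(3+o(1))\sqrt{(1-p)/d}
\quad\mbox{ for all } i.
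\end{equation}
For random simplicial complexes a similar statement is known when $d\gg\log n$
\cite{lr}. At constant degree, Stephan and Zhu \cite{sz} proved the analogue of
\cite{blm} for $s=1$ in hypergraph block models, as predicted in \cite{ackz}; see
\cite{fsz} for non-uniform models. We know of no such result for $s\geq2$.

In this paper we compare the two spectra at constant degree, for every $s$ and
with no assumption on the spectrum of the expectation. Throughout, $r$ is fixed,
and \emph{almost surely} means with probability tending to $1$.

Put $q=r-s$ and write $r=aq+b$ with $0\leq b<q$. Let $\kappa={q\choose b}$. Thus
$\kappa={r-s\choose s}$ if $s\leq r/2$, and $\kappa=1$ if $s=r-1$. A \emph{stop}
is an ordered $s$-tuple of distinct vertices. An $s$-walk moves from a stop $x$
through an edge $F\supset x$ by appending the other $q$ vertices of $F$ to $x$ in
a uniformly random order and keeping the last $s$ entries. Let $P_F(x,y)$ be the
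probability that the result is $y$; it is $0$ if $x\not\subset F$. The
\emph{$s$-th non-backtracking matrix} is indexed by the pairs $(F,x)$, where $F$
is an edge and $x$ is a stop in $F$, and is given by
\begin{equation}\label{eq:B}
B^{(s)}((F,x),(F',y))=\left\{\begin{array}{ll}
\kappa P_{F'}(x,y)&\mbox{ if }F'\neq F;\\ 0&\mbox{ otherwise.}
\end{array}\right.
\end{equation}
For $s=1$ it is, up to transposition, the matrix studied in \cite{blm,sz}.

Join each edge to its $s$-subsets to form a bipartite graph. The \emph{pruned}
matrix $B_g^{(s)}$ is obtained by setting the entry (\ref{eq:B}) to $0$ whenever
the incidence of $F'$ with the underlying set of $x$ or of $y$ lies on a cycle of
length at most $2g$ in this graph.

Now let each $r$-set $F$ of $[n]$ be an edge of a random hypergraph $H$
independently with probability $p_F$. Let $\bar H$ be the weighted hypergraph
with weights $p_F$. We assume that every $s$-set has expected degree $d$ or $0$,
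and we ignore those of degree $0$. The random $s$-walk on $\bar H$ has transition
matrix $P=\frac1d\sum_Fp_FP_F$. We call $\mu=\kappa d$ the \emph{branching
number}.

We say that two multisets of complex numbers \emph{agree outside $R$ up to
$\delta$} if, after deleting some elements of modulus at most $R$ from each, the
remaining elements can be matched bijectively so that matched elements differ by
at most $\delta$.

\begin{theorem}\label{t1}
Let $1\leq s\leq r-1$ and $1\leq\mu\leq(\log n)^{O(1)}$. Suppose that every
$(s+1)$-set has expected degree at most $\eta$, and let $g$ be an integer with
$$(\log\log n)^2\ll g\ll\frac{\log(1/\eta)}{\log\log n}.$$
For any fixed $\epsilon,K>0$, the following hold almost surely.
\begin{enumerate}
\item If $s\leq r/2$, then the eigenvalues of $B_g^{(s)}(H)$ and the numbers
$\mu(1-\lambda_i^{(s)}(\bar H))$ agree outside $(1+\epsilon)\sqrt\mu$ up to
$(\log n)^{-K}$. The eigenvalues of modulus at least $(1+\epsilon)\sqrt\mu$ are
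real.
\item For any $s$, let $\Omega$ be the set of $z$ with
$|z|\geq(1+\epsilon)\sqrt\mu$ and $\|(z-\mu P)^{-1}\|\leq(\log n)^K$. Then
$B_g^{(s)}(H)$ has no eigenvalue in $\Omega$. Every closed disc in
$\{|z|\geq(1+\epsilon)\sqrt\mu\}$ with boundary in $\Omega$ contains equally many
eigenvalues of $B_g^{(s)}(H)$ and of $\mu P$.
\item Both statements hold for the unpruned matrix $B^{(s)}(H)$ if
$\max_Fp_F\leq n^{s-r}(\log n)^{O(1)}$. They also hold for it if
$\eta\leq n^{-c}$ for a constant $c>0$ and $\mu$ is at least a constant
$\mu_0(r,c)$.
\end{enumerate}
\end{theorem}

Eigenvalues are always counted with algebraic multiplicity. Compared with
(\ref{eq:lp}), the degree may be constant, the host need not be complete, and
each $\lambda_i^{(s)}$ with $|1-\lambda_i^{(s)}|>(1+\epsilon)/\sqrt\mu$ is
recovered with vanishing error. For the complete host we get the following
Ramanujan property, for loose and tight walks alike.

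\begin{theorem}\label{t2}
Let $1\leq s\leq r-1$ and $\mu=\kappa{n-s\choose r-s}p$. If
$1+c\leq\mu\leq(\log n)^{O(1)}$ for a constant $c>0$, then almost surely
$B^{(s)}(H^r(n,p))$ has a simple eigenvalue $\mu+o(1)$, and all its other
eigenvalues have modulus at most $(1+o(1))\sqrt\mu$.
\end{theorem}

For $r=2$, Theorem \ref{t1} says the following. Take any $D$-regular graph on $n$
vertices with $\log D\gg(\log\log n)^3$, and keep each edge with probability
$d/D$, where $d\geq1$ is fixed. Then the pruned non-backtracking matrix of the
sample recovers, with multiplicity, every adjacency eigenvalue of the host of
modulus larger than $(1+\epsilon)D/\sqrt d$, and it has no other outliers. There
may be $n^{1-o(1)}$ such eigenvalues, and no gaps between them are required.

\begin{remark}\rm
The radius $\sqrt\mu$ cannot be lowered in general. A symmetric two-block model
of degree $d$ whose second eigenvalue has modulus less than $\sqrt d$ is
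contiguous to $G(n,d/n)$ \cite{mns}, so no statistic of the sample recovers this
eigenvalue.

Next let the host be a disjoint union of cliques $K_{D+1}$, with $d$ fixed and
$D\to\infty$. If $D=n^{o(1)}$, then for each fixed $t$ the sample almost surely
contains $K_t$, which forces an eigenvalue at least $t-2$. So pruning is needed
in general. If $D=o(\log n)$, then almost surely some clique receives no edge at
all. We do not settle the range between $\log D\approx\log\log n$ and
$\log D\approx(\log\log n)^3$.
\end{remark}

Both theorems follow from Theorem \ref{t3} below, which allows unequal degrees
and matrix weights. It also shows, for bounded $d$ and $s\leq r/2$, that the
eigenvector of every outlier has constant correlation with the corresponding
eigenvectors of the host.

The proofs in \cite{blm,sm,sz} build an approximate eigenvector for each outlier
from a branching process. We instead place the non-backtracking matrix and the
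expectation on one space, and prove two norm estimates for the powers of their
difference. Neither estimate involves the rank. Several ingredients are borrowed.
The trace method is that of \cite{fk}. Centering the edges along a path goes back
to Massouli\'e \cite{massoulie} and to \cite{blm}, and non-backtracking matrices
with matrix weights were used by Bordenave and Collins \cite{bc}. The use of a
Moore bound inside a trace count is due to Mohanty, O'Donnell, and Paredes
\cite{mop}. To combine centering with pruning, we use a variant of the classical
symmetrization argument.

In section 2 we state the general theorem and reduce it to the norm estimates,
which are proved in section 3. Section 4 removes the pruning. Theorems \ref{t1}
and \ref{t2} are derived in section 5.

\section{Notation and Lemmas}

\subsection{Random hypergraphs with matrix weights}
Fix integers $k$ and $h$. Let $X$ be a set of $N$ \emph{sites}, with a finite
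family of \emph{edges}, each consisting of at least $2$ and at most $k$ sites. A
\emph{step} is a triple $xey$, where $x$ and $y$ are distinct sites of the edge
$e$. It carries an $h\times h$ complex matrix $A_e(x,y)$. Let $G$ contain each
edge $e$ independently with probability $p_e$, and let $M$ be the block matrix
$$M(x,y)=\sum_{e\ni x,y}p_eA_e(x,y)\quad(x\neq y),\qquad M(x,x)=0.$$

A \emph{walk} of length $j$ is a sequence of steps
$\gamma=x_0e_1x_1\cdots e_jx_j$. We put
$$A(\gamma)=A_{e_1}(x_0,x_1)\cdots A_{e_j}(x_{j-1},x_j),\qquad
p(\gamma)=p_{e_1}\cdots p_{e_j}.$$
The walk is \emph{non-backtracking} if $e_i\neq e_{i+1}$ for all $i$. It is a
\emph{path} if no site or edge is repeated. The distance between two sites in a
family $J$ of edges is the length of a shortest walk in $J$ joining them.

The \emph{incidence graph} of $J$ joins each $e\in J$ to its sites. We call its
vertices \emph{nodes} and its edges \emph{incidences}. A cycle in it is
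\emph{short} if it has at most $2g$ incidences. A walk is \emph{clean in $J$} if
its edges belong to $J$ and none of its incidences lies on a short cycle of $J$.

The block matrix $B(J)$ is indexed by the pairs $(e,x)$ with $x\in e\in J$. Its
block at $((e,x),(f,y))$ is $A_f(x,y)$ if $f\neq e$ and $xfy$ is a step, and $0$
otherwise. We write $B=B(G)$. The matrix $B_g$ is defined in the same way,
allowing only the steps that are clean in $G$.

Let $L\geq\log N$ be an integer tending to infinity. All matrix norms are
spectral norms. We assume the following.
\begin{description}
\item[(C1)] For every $x$, $\sum_{e\ni x}p_e\leq L$.
\item[(C2)] For every walk $\gamma$, $\|A(\gamma)\|\leq L$.
\item[(C3)] For every $x$ and $j$, the sum of $p(\gamma)\|A(\gamma)\|^2$ over the
walks of length $j$ starting at $x$ is at most $L$. The same holds for the walks
ending at $x$.
\item[(C4)] For all $x\neq y$, $\sum_{e\ni x,y}p_e\leq\eta$.
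\end{description}
In particular $p_e\leq\eta$. The model is \emph{bounded} if (C1)--(C3) hold with a
constant in place of $L$. It is \emph{Hermitian} if $A_e(y,x)=A_e(x,y)^*$ for all
steps.

\begin{theorem}\label{t3}
Assume (C1)--(C4), and let $g\leq L$ satisfy
$\log^2L\ll g\ll\log(1/\eta)/\log L$. For any fixed $\epsilon,K>0$, the following
hold almost surely.
\begin{enumerate}
\item Let $\Omega=\{z\colon|z|\geq1+\epsilon,\ \|(z-M)^{-1}\|\leq L^K\}$. Then
$B_g$ has no eigenvalue in $\Omega$. Every closed disc in $\{|z|\geq1+\epsilon\}$
with boundary in $\Omega$ contains equally many eigenvalues of $B_g$ and of $M$.
\item If the model is Hermitian, then the eigenvalues of $B_g$ and of $M$ agree
outside $1+\epsilon$ up to $L^{-K}$. The eigenvalues of $B_g$ of modulus at least
$1+\epsilon$ are real.
\item Suppose that the model is Hermitian and bounded. Let $B_g\phi=z\phi$ with
$\phi\neq0$ and $|z|\geq1+\epsilon$. Put $u(x)=\sum A_e(x,y)\phi(e,y)$, summed
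over the allowed steps $xey$. Then $u\neq0$, and the projection of $u$ onto the
span of the eigenvectors of $M$ with eigenvalues within $L^{-K}$ of $z$ has norm
at least $c\|u\|$, where $c>0$ is a constant.
\end{enumerate}
\end{theorem}

For example, scalar weights $1/\sqrt d$ satisfy (C2) and (C3) in any random graph
with independent edges whose expected degrees are at most $d$, where $d\geq1$.

A quantity is \emph{negligible} if it is $O(L^{-K})$ for every fixed $K$. In
particular, $\eta^cL^{O(g)}$ is negligible for each fixed $c>0$. We put
$$\ell=\lfloor g/\log L\rfloor,\quad\mbox{ so that }\quad\log L\ll\ell\ll g.$$
A \emph{row sum} or \emph{column sum} of a block matrix is a sum of norms of its
blocks. By Schur's test, if the row sums are at most $\alpha$ and the column sums
are at most $\beta$, then the norm is at most $\sqrt{\alpha\beta}$. The row and
column sums of $M$ are at most $kL^2$, and its blocks have norm at most $\eta L$.

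A site has degree at least $t$ in $G$ with probability at most $L^t/t!$. Since
$\log N\leq L$, almost surely
\begin{equation}\label{eq:deg}
\mbox{every site has degree at most $L^2$ in $G$.}
\end{equation}
We also use a standard form of the Moore bound.

\begin{lemma}\label{moore}
A graph on $v$ vertices with no cycle of length at most $2g$ has at most
$v^{1+1/g}$ edges.
\end{lemma}
{\bf Proof:} Let $N_i$ be the ball of radius $i$ about some vertex. There is an
$i<g$ with $|N_{i+1}|\leq v^{1/g}|N_i|$. The edges meeting $N_i$ form a tree on
$N_{i+1}$, so there are at most $v^{1/g}|N_i|$ of them. Delete $N_i$ and repeat.
\hfill$\square$

\subsection{From norms to eigenvalues}
Add a symbol $\circ$, regarded as containing every site, and enlarge the index
set to all pairs $(e,x)$ with $x\in e\in G\cup\{\circ\}$. On this set define
$$\hat B((e,x),(f,y))=A_f(x,y),\qquad\hat M((e,x),(\circ,y))=M(x,y),$$
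where in the first formula $f\in G\setminus\{e\}$ and $xfy$ is an allowed step.
All other blocks are $0$. The columns $(\circ,y)$ of $\hat B$ vanish, so $\hat B$
and $B_g$ have the same nonzero eigenvalues.

Define $(Uu)(e,x)=u(x)$ and $(V\phi)(x)=\phi(\circ,x)$. Then $\hat M=UMV$ and
$VU=I$. We put
$$C=\hat B-\hat M,\qquad\Delta_j=VC^jU.$$
Under (\ref{eq:deg}), the matrices $U,V,\hat B,\hat M$, and $C$ have norm at most
$L^{O(1)}$.

A \emph{marked walk} is a walk in which some steps are marked, every unmarked
step is allowed, and consecutive unmarked steps use different edges. A marked
step may use any edge, whether in $G$ or not. The \emph{mass} of a marked walk
$\gamma$ is the product of $p_{e_i}$ over its marked steps. If there are $t$
marked steps, its \emph{value} is $(-1)^tA(\gamma)$ times its mass. Expanding
$C^j$ shows that $\Delta_j(x,y)$ is the total value of the marked walks of length
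$j$ from $x$ to $y$. Reversing walks shows that $\Delta_j$ is Hermitian if the
model is.

\begin{lemma}\label{perturb}
Suppose that (\ref{eq:deg}) holds and that, uniformly for $1\leq j\leq\ell$,
\begin{equation}\label{eq:key}
\|C^j\|\leq L^{O(1)}\quad\mbox{ and }\quad\|M\Delta_jM\|\mbox{ is negligible.}
\end{equation}
In a bounded model, suppose also that
\begin{equation}\label{eq:key2}
\|\Delta_jM\|=O(1).
\end{equation}
Then the conclusions of Theorem \ref{t3} hold. The lemma remains true if all
steps in $G$ are allowed and $B_g$ is replaced by $B$.
\end{lemma}
{\bf Proof:} The proof does not depend on which of the two kinds of steps is
allowed. Since $\ell\gg\log L$, submultiplicativity gives
$\|C^j\|\leq L^{O(1)}(1+o(1))^j$ for all $j$. Let $|t|\leq1/(1+\epsilon)$. Then
$I-tC$ is invertible, and $\sum_{j>\ell}j|t|^j\|C^j\|$ is negligible. Put
$$R(t)=\sum_{j\geq1}t^j\Delta_j=V(I-tC)^{-1}U-I.$$
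Then $\|R(t)\|\leq L^{O(1)}$, and $\|MR(t)M\|$ is negligible. Since
$\hat B=C+UMV$, we have
\begin{equation}\label{eq:det}
\det(I-tB_g)=\det(I-tC)\,\det\big(I-tM(I+R(t))\big).
\end{equation}

\emph{Part 1.} By (\ref{eq:det}), the eigenvalues of $B_g$ with
$|z|\geq1+\epsilon$ are the zeros of $\det(z-M-MR)$, where $R=R(1/z)$. For
$z\in\Omega$ the matrix
$$\big((z-M)^{-1}MR\big)^2=(z-M)^{-1}(MRM)(z-M)^{-1}R$$
has negligible norm. Hence $z-M-\tau MR$ is invertible for all $\tau\in[0,1]$.
Taking $\tau=1$ gives the first claim. The argument principle, applied as $\tau$
runs from $0$ to $1$, gives the second.

\emph{Part 2.} Write $M=\Sigma Q$, where $Q=|M|$ and $\Sigma$ is the sign of $M$,
taken to be $1$ on the kernel. Up to sign, the last determinant in (\ref{eq:det})
equals $\det\Phi(t)$, where
$$\Phi(t)=\Sigma-tQ-\Psi(t),\qquad\Psi(t)=tQ^{1/2}R(t)Q^{1/2}.$$
The number $\|Q^{1/2}\Delta_jQ^{1/2}\|^2$ is the spectral radius of
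$\Delta_jQ\Delta_jQ$, so it is at most $\|\Delta_j\|\|M\Delta_jM\|$. Thus
$\|\Psi(t)\|$ and $\|\Psi'(t)\|$ are bounded by a negligible $\delta>0$ on the disc
$|t|\leq1/(1+\epsilon)$.

Suppose that $\Phi(t)v=0$ and $\|v\|=1$. Then $\|Qv\|\geq1-\delta$, and so
$$v^*Qv\geq\|Qv\|^2/\|Q\|\geq L^{-O(1)}>\delta.$$
Since $\Psi$ is Hermitian on the real axis,
$|{\rm Im}\,v^*\Psi(t)v|\leq\delta|{\rm Im}\,t|$. Taking imaginary parts in
$v^*\Phi(t)v=0$ shows that $t$ is real. We also get $v^*\Phi'(t)v<0$, so $\Phi'(t)$
is negative definite on $\ker\Phi(t)$. The Schur complement of $\Phi(t+\tau)$ onto
this kernel is $\tau$ times the compression of $\Phi'(t)$, plus $O(\tau^2)$. Hence
the order of the zero of $\det\Phi$ at $t$ is $\dim\ker\Phi(t)$, and exactly this
many eigenvalues of $\Phi$ pass from positive to negative there.

It follows that for $t>0$ the number of zeros in $(0,t)$ is the number of negative
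eigenvalues of $\Phi(t)$ minus that of $\Sigma$. Let
$\theta_1\geq\theta_2\geq\cdots$ be the eigenvalues of $M$. The eigenvalues of
$\Sigma-tQ$ are $1-t\theta_i$ for $\theta_i\geq0$, and $-1-t|\theta_i|$ for
$\theta_i<0$. By Weyl's inequality, for every real $z\geq1+\epsilon$,
$$\#\{i\colon\theta_i>(1+\delta)z\}\leq\#\{\mbox{eigenvalues of $B_g$ in }(z,\infty)\}
\leq\#\{i\colon\theta_i>(1-\delta)z\}.$$
Let $z_1\geq z_2\geq\cdots$ be the eigenvalues of $B_g$ above $1+\epsilon$, and
continue this list with the value $1+\epsilon$. We obtain
$|z_i-\max\{\theta_i,1+\epsilon\}|\leq\delta L^{O(1)}$ for all $i$. Replacing $A$
by $-A$ treats the negative eigenvalues. Using $\epsilon/2$ in place of
$\epsilon$ proves part 2.

\emph{Part 3.} Let $t=1/z$ and extend $\phi$ by $\phi(\circ,x)=tu(x)$. Then
$\hat B\phi=z\phi$, that is, $(I-tC)\phi=t^2UMu$. Hence $u\neq0$ and
$$u=t(I+R)Mu,\qquad(z-M)Mu=MRMu.$$
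Write $u=u_1+u_2$, where $u_1$ is the projection in the statement. The second
equation shows that $\|Mu_2\|/\|u\|$ is negligible. By (\ref{eq:key2}) we have
$\|(I+R)M\|=O(1)$. The first equation now gives
$\|u\|\leq O(\|u_1\|)+o(\|u\|)$. \hfill$\square$

\section{Proof of Theorem \ref{t3}}
It remains to prove (\ref{eq:key}) and (\ref{eq:key2}). The pruning depends on $G$,
so it spoils the cancellation that centering should provide. We will therefore
prune a larger random family, and choose $G$ inside it afterwards.

Let $G^+$ contain each edge independently with probability $Lp_e$. Keep each edge
of $G^+$ independently with probability $1/L$ to obtain $G$. Put
$$w_e=1\quad(e\in G),\qquad w_e=-\frac1{L-1}\quad(e\in G^+\setminus G).$$
Given $G^+$, these variables are independent, and
\begin{equation}\label{eq:w}
\E(w_e\mid G^+)=0,\qquad\E(|w_e|^t\mid G^+)\leq\frac1{L-1}\quad\mbox{ for }t\geq2.
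\end{equation}
For a path $\gamma$ in $G^+$, let $w(\gamma)$ be the product of $w_e$ over its
edges.

\begin{lemma}\label{trace}
Let $1\leq j\leq\ell$. Let $\Gamma$ be a family of paths of length $j$ that are
clean in $G^+$, and suppose that $\Gamma$ depends only on $G^+$. Let $W(x,y)$ be
the sum of $w(\gamma)A(\gamma)$ over the paths in $\Gamma$ from $x$ to $y$. Then
$$\E\|W\|^{2L}\leq L^{O(L)},\qquad\E\|MWM\|^{2L}\leq\eta^LL^{O(L)}.$$
In a bounded model we also have $\E\|WM\|^{2L}\leq2^{O(L)}$.
\end{lemma}
We prove this lemma at the end of the section.

Let $T_j((e,x),(f,y))$ be the total value of the marked walks of length $j$ from
$x$ to $y$ whose first step is not an unmarked step through $e$, and whose last
step is not an unmarked step through $f$. Here $x\in e$, $y\in f$, and
$e,f\in G\cup\{\circ\}$; the symbol $\circ$ imposes no restriction. The submatrix
of $T_j$ with $e=f=\circ$ is $\Delta_j$. Splitting off a last step gives
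\begin{equation}\label{eq:last}
C^{j+1}=T_j\Lambda,
\end{equation}
where $\Lambda((f,y),(f,y'))=A_f(y,y')$ for allowed steps,
$\Lambda((\circ,y),(\circ,y'))=-M(y,y')$, and all other blocks vanish. Clearly
$\|\Lambda\|\leq L^{O(1)}$.

On the same index set, let $W_j((e,x),(f,y))$ be the sum of $w(\gamma)A(\gamma)$
over the paths of length $j$ from $x$ to $y$ that are clean in $G^+$ and satisfy
$e_1\neq e$ and $e_j\neq f$.

\begin{lemma}\label{compare}
If $G$ satisfies (\ref{eq:deg}), then for $1\leq j\leq\ell$ we have
$$\|T_j-\E(W_j\mid G)\|\leq\eta^{1/2}L^{O(g)}.$$
\end{lemma}
{\bf Proof:} Given $G$, the edges $e\notin G$ belong to $G^+$ independently, with
probabilities $(L-1)p_e/(1-p_e)\leq Lp_e$. In a path contributing to $W_j$, mark
the steps whose edges are not in $G$. The result is a marked walk counted by
$T_j$. Thus $\E(W_j\mid G)$ is obtained from $T_j$ by multiplying the value of each
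marked walk $\gamma$ by a factor $c_\gamma\in[0,2]$. If $\gamma$ is a path whose
marked edges lie outside $G$, then
$$c_\gamma=\Pr(\gamma\mbox{ is clean in }G^+\mid G,\ G^\gamma\subset G^+)
\prod_{i\ {\rm marked}}(1-p_{e_i})^{-1},$$
where $G^\gamma$ consists of $G$ and the marked edges. Otherwise $c_\gamma=0$.

Call a marked step $x_{i-1}e_ix_i$ \emph{left-bad} if $e_i$ contains a site other
than $x_{i-1}$ at distance at most $2g$ from $x_{i-1}$, in the family consisting
of $G$ and the earlier marked edges. Define \emph{right-bad} in the same way,
using $x_i$ and the later marked edges.

The marked walks starting at a given site have total mass at most
$(k(L+L^2))^j\leq L^{O(g)}$, and so do those ending at a given site. Given the
earlier steps, the ball in the definition of left-bad has at most $L^{O(g)}$
sites. By (C4), the marked walks that start at a given site and have a left-bad
step have total mass at most $\eta L^{O(g)}$. The same holds for those that end at
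a given site and have a right-bad step. Each site occurs in at most $L^2+1$
indices. By (C2) and Schur's test, applied to the two classes separately, the
walks with a bad step contribute at most $\eta^{1/2}L^{O(g)}$ to the norm of the
difference.

Now let $\gamma$ have no bad step. Its marked edges are distinct and lie outside
$G$, since otherwise some step would be left-bad. We claim that $\gamma$ is clean
in $G^\gamma$. Suppose that a short cycle contains an incidence of $\gamma$, and
let $x_t$ be the site of this incidence. The cycle contains a marked edge, because
unmarked steps are clean in $G$. Let $i$ be the largest index of a marked edge on
the cycle. If $i>t$, then the rest of the cycle and the part of $\gamma$ from $x_t$
to $x_{i-1}$ use only $G$ and earlier marked edges. They place two distinct sites
of $e_i$ within distance $g+\ell$ of $x_{i-1}$, so step $i$ is left-bad. If
$i\leq t$, the same argument shows that the marked edge of smallest index on the
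cycle gives a right-bad step. This proves the claim. Since $\gamma$ is
non-backtracking, a repeated node would produce a short cycle inside $\gamma$.
Hence $\gamma$ is a path.

If such a $\gamma$ is not clean in $G^+\supset G^\gamma$, then one of its sites lies
on a short cycle using an edge outside $G^\gamma$. We apply the union bound. Choose
the site, the length of the cycle, and the position of one such edge. Then build
the two arcs from the site to this edge. Each step contributes a factor at most
$k(2L^2+\ell)$, since it uses either an edge of $G^\gamma$ or an edge present with
probability at most $Lp_e$. The closing edge contains two given sites, so it
contributes at most $L\eta$. Hence $|c_\gamma-1|\leq\eta L^{O(g)}$. Another use of
Schur's test completes the proof. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{t3}:} At each site give $\circ$ the label $0$, and label
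the edges of $G^+$ by $1,2,\ldots$ according to a fixed order of all edges. The
part of $W_j$ with row label $i$ and column label $i'$ is a submatrix of a matrix
$W$ as in Lemma \ref{trace}. It is empty unless some site has degree at least
$t=\max\{i,i'\}$ in $G^+$. This has probability at most $NL^{2t}/t!$. By the
Cauchy--Schwarz inequality,
$$\E\|W_j\|\leq L^{O(1)}\sum_{t\geq0}(2t+1)\min\{1,NL^{2t}/t!\}^{1/2}\leq L^{O(1)}.$$
Let $W_j^\circ$ be the part with $i=i'=0$. Lemma \ref{trace} gives
$\E\|MW_j^\circ M\|\leq\eta^{1/2}L^{O(1)}$. By Jensen's and Markov's inequalities,
almost surely for all $j\leq\ell$,
$$\|\E(W_j\mid G)\|\leq L^{O(1)},\qquad
\|M\,\E(W_j^\circ\mid G)\,M\|\leq\eta^{1/2}L^{O(1)}.$$
In a bounded model, the same inequalities for the $2L$-th moment give
$\|\E(W_j^\circ\mid G)M\|=O(1)$ for all $j\leq\ell$, with probability at least
$1-\ell4^{-L}$. Lemma \ref{compare} and (\ref{eq:last}) now give (\ref{eq:key}) and
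(\ref{eq:key2}), and Lemma \ref{perturb} applies. \hfill$\square$

\medskip\noindent
{\bf Proof of Lemma \ref{trace}:} Let $m=L$. For $Q_1,Q_2\in\{I,M\}$ we have
$$\|Q_1WQ_2\|^{2m}\leq\tr\big((WQ_2Q_2^*W^*Q_1^*Q_1)^m\big).$$
The trace is a sum over tuples of paths $\gamma_1,\ldots,\gamma_{2m}$. Cyclically
consecutive paths are joined by a \emph{link}, alternately between their last
sites and between their first sites. The weight of a link is the norm of the
corresponding block of $Q_2Q_2^*$ or $Q_1^*Q_1$. With one end fixed, the weights of
a link sum to at most $L^{O(1)}$. A link coming from $M$ has weight at most
$\eta L^{O(1)}$.

Let $Y$ be the graph formed by the nodes and incidences of the paths. Condition on
$G^+$ and use (\ref{eq:w}). A tuple has expectation $0$ unless each of its edges
lies on at least two paths and $Y$ has no short cycle. Every other tuple
contributes at most
\begin{equation}\label{eq:term}
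h\left(\frac L{L-1}\right)^{m\ell}\prod_{e\in Y}p_e\prod_{i=1}^{2m}\|A(\gamma_i)\|
\prod_{\rm links}({\rm weight})
\end{equation}
in absolute value. Here $(L/(L-1))^{m\ell}\leq3^m$.

We first describe $Y$. It has $v=O(m\ell)$ nodes. By Lemma \ref{moore}, the number
of incidences exceeds $v$ by at most
$$v(v^{1/g}-1)=O(m\ell\log L/g)=O(m).$$
Only the ends of the paths can have degree $1$. Hence the degrees that are at least
$3$ sum to $O(m)$. Call a site \emph{special} if it is an end of a path, has degree
at least $3$, or is adjacent to an edge of degree at least $3$; all degrees are
taken in $Y$. The degrees of the special sites sum to $O(m)$. Cutting $Y$ at these
sites divides it into $O(m)$ \emph{pieces} of two kinds. A \emph{star} is an edge
of degree at least $3$ with its neighbours. A \emph{thread} is a path between
special sites whose inner nodes have degree $2$ and are not special. Each thread is
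traversed completely by at least two of the $\gamma_i$, and so has length at most
$\ell$.

The \emph{shape} of a tuple is its class under renaming of sites and edges. The
graph $Y$ is determined, up to renaming, by the list of pieces with their special
sites and their lengths. Since $4\ell\leq2g$, each $\gamma_i$ is determined in $Y$
by its two ends. Thus there are at most $(m\ell)^{O(m)}\leq L^{O(m)}$ shapes.

Fix a shape, and select two traversals of each thread. Removing them from the paths
leaves $O(m)$ subwalks. By (C2),
$$\prod_i\|A(\gamma_i)\|\leq L^{O(m)}\prod_{{\rm threads}\ \tau}
\left(\|A(\tau)\|^2+\|A(\bar\tau)\|^2\right),$$
where $\bar\tau$ is the reverse of $\tau$. Give a thread the weight
$p(\tau)(\|A(\tau)\|^2+\|A(\bar\tau)\|^2)$, and give a star with centre $e$ the
weight $p_e$. By (C1) and (C3), once one special site of a piece is fixed, the
weights of all realizations of the piece sum to $O(L)$.

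Each component of $Y$ contains at least two paths, so there are at most $m$
components. The links connect them. Keep at most $m-1$ links that suffice for this,
and bound each of the other links by its largest weight. Choose one special site in
$N$ ways. Then sum over the pieces and the kept links, in an order in which each
contains a site already chosen. Since $\log N\leq m$, the sum of (\ref{eq:term})
over the shape is at most $L^{O(m)}$. If $Q_1=Q_2=M$, then the discarded links, of
which there are at least $m$, give a further factor $\eta^m$. Summing over the
shapes proves the first two bounds.

Finally let the model be bounded, $Q_1=I$, and $Q_2=M$. The paths now form $m$
pairs, each with a common first site, and the pairs are joined cyclically by links
from $MM^*$. Call a pair \emph{isolated} if it forms a component of $Y$. This
component is then a tree and its two paths have the same edges. So they coincide,
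except possibly at their last sites $y$ and $y'$. Sum
$p(\gamma)\|A(\gamma)\|\|A(\gamma')\|$ over all such pairs $\gamma,\gamma'$ with given
$y,y'$. Splitting off the last step and using (C1)--(C3) shows that the resulting
matrix has row and column sums $O(1)$. Hence a run of $t$ isolated pairs, with its
$t+1$ links, acts as one link with row and column sums $2^{O(t+1)}$ and largest
weight $\eta2^{O(t+1)}$.

There are $2^m$ choices for the set of isolated pairs. Suppose that $m'$ pairs
remain. They form at most $m'/2$ components, so at least $m'/2$ of the links between
them can be discarded. The count above, applied to these $2m'$ paths, gives the
bound
$$N2^{O(m)}L^{O(m')}\eta^{m'/2}\leq2^{O(m)}.$$
For $m'=0$ the same bound follows directly from the row sums. \hfill$\square$

\section{Removing the pruning}
Call a family of edges \emph{small} if it has at most $\sqrt{\log N}$ members. When
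$\eta$ is polynomially small, only small subfamilies of $G$ can create further
outliers.

\begin{theorem}\label{t4}
Assume (C1)--(C4), with $L\leq(\log N)^{O(1)}$ and $\eta\leq N^{-c}$ for a constant
$c>0$. Suppose that all $A_e(x,y)$ have nonnegative entries, and that almost surely
$B(J)$ has spectral radius at most $1$ for every small $J\subset G$. Then the
conclusions of Theorem \ref{t3} hold for $B$.
\end{theorem}

Throughout this section $L\leq(\log N)^{O(1)}$, $\eta\leq N^{-c}$, and
$g=\lceil\log^3L\rceil$. The \emph{cycle rank} of a connected graph is the number of
its edges outside a spanning tree.

\begin{lemma}\label{rank}
Let $\nu=\lceil2k/c\rceil$. Almost surely, the incidence graph of every small
connected $J\subset G$ has cycle rank at most $\nu$.
\end{lemma}
{\bf Proof:} Order the $t$ edges of $J$ so that each meets the union of the earlier
ones. Each edge raises the cycle rank by less than $k$, and it does so only if it
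contains two earlier sites. If the rank exceeds $\nu$, then at least $\nu/k$ edges do
so. By (C1) and (C4), the expected number of such sequences is at most
$$N2^t(k^2t^2L)^t\eta^{\nu/k}\leq N^{-1+o(1)}.$$
Now sum over $t\leq\sqrt{\log N}$. \hfill$\square$

\begin{lemma}\label{rare}
Let $X_0$ be the set of sites within distance $g$ of a site on a short cycle of $G$.
Put $p(x,y)=\sum_{e\ni x,y}p_e$ for $x\neq y$, and $p(x,x)=0$. Almost surely,
$\sum_{y\in X_0}p(x,y)\leq\sqrt\eta$ for every $x$.
\end{lemma}
{\bf Proof:} A \emph{witness} for $y$ is a sequence of at most $2g$ distinct edges
such that the first contains $y$, each later one meets the earlier ones, and the
last meets them in at least two sites. Every $y\in X_0$ has a witness in $G$: walk to
the cycle and around it, and stop when a cycle first appears. The expected number of
witnesses for $y$ in $G$ is at most $\eta L^{O(g)}$.

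Fix $x$. Let $\Xi$ be the sum of $\prod_{i=1}^Lp(x,y_i)$ over all $(y_1,\ldots,y_L)$
having pairwise disjoint witnesses in $G$. By independence,
$\E(\Xi)\leq(\eta L^{O(g)})^L$. Suppose that (\ref{eq:deg}) holds and that the claim
fails at $x$. Choose $y_1,\ldots,y_L\in X_0$ successively, at mutual distances larger
than $4g$. Their witnesses are disjoint. At each stage the available sites $y$ have
total weight $p(x,y)$ at least $\sqrt\eta-\eta L^{O(g)}\geq\sqrt\eta/2$. Thus
$\Xi\geq(\sqrt\eta/2)^L$. By Markov's inequality this has probability at most
$(\sqrt\eta L^{O(g)})^L=o(1/N)$. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{t4}:} We assume that all the almost sure events above
occur. Let $\hat B_1$ and $C_1=\hat B_1-\hat M$ be defined with all steps in $G$
allowed, and put $Z=C_1-C$. Let $\Pi$ be the projection onto the indices $(e,x)$ for
which $x$ belongs to some edge on a short cycle. Then $Z=\Pi Z\Pi$ and
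$\|Z\|\leq L^{O(1)}$.

For $i\leq\ell$, the nonzero rows of $\hat B_1^i\Pi$ and the nonzero columns of
$\Pi\hat B_1^i$ have their sites in $X_0$. By Lemma \ref{rare} and Schur's test,
$\hat M\hat B_1^i\Pi$ and $\Pi\hat B_1^i\hat M$ have norm at most
$\eta^{1/4}L^{O(g)}$. Expand $C_1^i$ and consider the factor $\hat M$ nearest to
$\Pi$. This gives
\begin{equation}\label{eq:far}
\|\hat MC_1^i\Pi\|+\|\Pi C_1^i\hat M\|+\|(C_1^i-\hat B_1^i)\Pi\|
\leq\eta^{1/4}L^{O(g)}.
\end{equation}
We claim that also
\begin{equation}\label{eq:near}
\|\Pi\hat B_1^i\Pi\|\leq L^{O(1)}\quad\mbox{ for }0\leq i\leq\ell.
\end{equation}

We may assume $i\geq1$. Fix a site $x$ and consider the ball of radius $3g$ about $x$
in the incidence graph of $G$. Its cycle rank is at most $\nu$. Otherwise $\nu+1$
incidences outside a breadth-first tree, with the tree paths from their ends to $x$,
would contradict Lemma \ref{rank}. Hence the union of the short cycles in this ball
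is the union of at most $\nu$ of them, and it has $O(g)$ nodes. It follows that each
row and each column of $\Pi\hat B_1^i\Pi$ has at most $L^{O(1)}$ nonzero entries. So it
suffices to bound by $L^{O(1)}$ the entries of $\sum A(\gamma)$, summed over the
non-backtracking walks in $G$ of length $i$ from $x$ to a given site $y$.

Repeatedly delete from the ball the leaves other than $x$ and $y$. The remaining
graph $Y$ contains all these walks. Its degrees that are at least $3$ sum to $O(1)$,
and it has $O(g)$ nodes. In particular, the edges of $G$ occurring in it form a small
family $J$. Call $f\in J$ \emph{critical} if $f$ or one of its neighbours in $Y$ has
degree at least $3$ or belongs to $\{x,y\}$. There are $O(1)$ critical edges.

Expand the matrix products, so that a walk becomes a sequence of scalar indices of
$B(J)$. Call such an index critical if its edge is. The first and last indices are
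critical. Cut the sequence at its last return to the first index, then at the next
critical index, then at the last return to that index, and so on. After the first
step, this divides the walk into $O(1)$ closed parts and $O(1)$ connecting parts. The
indices at the cuts and the lengths can be chosen in $\ell^{O(1)}$ ways.

The total weight of a closed part is at most a diagonal entry of a power of $B(J)$.
This is at most $1$, because $B(J)$ is nonnegative and has spectral radius at most
$1$. A connecting part has no critical index in its interior, so its underlying walk
is forced except at the first and last steps. By (C2) its total weight is $O(L)$.
This proves (\ref{eq:near}).

Finally, expanding at the first and the last factor $Z$ gives
$$C_1^j=C^j+\sum_{t+t'=j-1}C^tZC^{t'}+\sum_{t+i+t'=j-2}C^tZC_1^iZC^{t'}.$$
By (\ref{eq:key}), (\ref{eq:far}), and (\ref{eq:near}), we have
$\|C_1^j\|\leq L^{O(1)}$ for $j\leq\ell$. Moreover,
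$$C_1^j-C^j=\sum_{t+t'=j-1}C_1^tZC^{t'}=\sum_{t+t'=j-1}C^tZC_1^{t'}.$$
By (\ref{eq:far}), both $\hat M(C_1^j-C^j)$ and $(C_1^j-C^j)\hat M$ have negligible
norm. Since $MV=V\hat M$ and $UM=\hat MU$, the estimates (\ref{eq:key}) and
(\ref{eq:key2}) pass from $C$ to $C_1$. Lemma \ref{perturb} completes the proof.
\hfill$\square$

\section{Proofs of Theorems \ref{t1} and \ref{t2}}
Recall that $q=r-s$ and $r=aq+b$. Put $\omega=b!(q-b)!$. Then $\kappa P_F(x,y)$ is
$1/\omega$ times the number of orderings of $F$ that begin with $x$ and end with
$y$. From one edge of an $s$-walk to the next, the position of each retained vertex
decreases by $q$.

\medskip\noindent
{\bf Proof of Theorem \ref{t1}:} Take the $s$-sets as sites, and identify an $r$-set
with its $k={r\choose s}$ subsets of size $s$. Let $h=s!$. Let $A_F(S,S')$ have the
entries $\kappa P_F(x,y)/\sqrt\mu$, where $x$ and $y$ run over the orderings of $S$
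and $S'$. Then $B^{(s)}=\sqrt\mu B$ and $B_g^{(s)}=\sqrt\mu B_g$. Apart from zero
rows and columns, $M=\sqrt\mu P$. Let $L$ be a sufficiently large fixed power of
$\log n$, rounded up. Conditions (C1) and (C4) are immediate. Since $\eta\geq d/n$,
we also have $g\leq L$.

Consider a walk $\gamma=S_0F_1S_1\cdots F_jS_j$. An entry of
$(\omega\sqrt\mu)^jA(\gamma)$ counts the compatible orderings of $F_1,\ldots,F_j$ with
given first and last stops. The vertices of $F_i\setminus S_{i-1}$ take the positions
$s+1,\ldots,r$. A vertex in position $t$ belongs to exactly $\lceil t/q\rceil-1$
consecutive stops, starting with $S_i$, unless the walk ends first. This number is
$a-1$ for $q-b$ of the positions and $a$ for the other $b$. Hence $\gamma$ leaves at
most $\omega$ orderings at each step, except at the last $r$ steps. We get
\begin{equation}\label{eq:amp}
\|A(\gamma)\|=O(\mu^{-j/2}),
\end{equation}
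which gives (C2).

Each $P_F$ is doubly stochastic on the stops in $F$, so $P$ is doubly stochastic.
Bound one factor $\|A(\gamma)\|$ by (\ref{eq:amp}), and the other by the sum of the
entries of $A(\gamma)$. The sums in (C3) are then $O(\mu^{-j/2}\mu^{j/2})=O(1)$. So
Theorem \ref{t3} applies, and the model is bounded if $d$ is. This gives part 2.

If $s\leq r/2$, then $\kappa P_F(x,y)$ equals $1/s!$ for disjoint stops $x,y$ in $F$,
and $0$ otherwise. The model is Hermitian, and the nonzero eigenvalues of $P$ are the
nonzero numbers $1-\lambda_i^{(s)}(\bar H)$. This gives part 1.

For part 3 we verify the hypothesis of Theorem \ref{t4}. First let
$\eta\leq n^{-c}$, so that $\eta\leq N^{-c/s}$. By Lemma \ref{rank}, each component of
a small $J\subset H$ has cycle rank at most a constant $\nu=\nu(r,c)$. The walks
counted by $\tr(B(J)^j)$ lie in the $2$-core of the incidence graph, whose degrees
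are at most $2\nu$. By (\ref{eq:amp}), the spectral radius of $B(J)$ is at most
$4\nu^2/\sqrt\mu$. Thus $\mu_0=16\nu^4$ suffices.

Now let $\max_Fp_F\leq n^{-q}(\log n)^{O(1)}$. We may take $\eta=n^{-1+o(1)}$. For
$t\leq\sqrt{\log N}$, the expected number of families of $t$ edges covering fewer than
$qt$ vertices is at most
$$n^{qt-1}(qt)^{rt}(\max_Fp_F)^t\leq n^{-1+o(1)}.$$
So almost surely every small $J\subset H$ covers at least $q|J|$ vertices.

Fix a small $J$. Form a digraph on the orderings of its edges, with an arc from one
to another if the second begins with the last $s$ entries of the first and the
underlying edges differ. Since the two products of a pair of matrices have the same
nonzero eigenvalues, $B^{(s)}(J)$ has the same spectral radius as $1/\omega$ times the
adjacency matrix of this digraph. As $\mu\geq1$, it suffices to show that every
strongly connected component containing a cycle has out-degrees at most $\omega$.

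Let $J'$ be the family of edges underlying such a component. Along a walk
$\ldots,F_i,F_{i+1},\ldots$ in the component, a vertex of $F_{i+1}\setminus F_i$ enters
at a position larger than $(a-1)q$. So it lies in $F_{i+1},\ldots,F_{i+a}$. Hence any
$a+1$ consecutive edges are distinct. Let $n_t\in\{a,a+1\}$ be the number of integers
in $[r]$ congruent to $t$ modulo $q$. Every ordering in the component lies on a
two-sided infinite walk, in which its vertex in position $t$ stays for $n_t$
consecutive edges. This vertex therefore has degree at least $n_t$ in $J'$. The number
of vertices covered by $J'$ is
$$\sum_{F\in J'}\sum_{v\in F}\frac1{\deg_{J'}(v)}\leq|J'|\sum_{t=1}^r\frac1{n_t}=q|J'|.$$
Equality must hold. So in every ordering in the component, the vertex in position $t$
has degree exactly $n_t$.

Fix an ordering in the component and an infinite walk in the component leading to it.
The vertex in position $q+1$ has already passed through $n_1-1$ of its $n_1$ edges,
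and the next edge must be the remaining one. The degrees of the $q$ new vertices
determine which of them take the $b$ positions with $n_t=a+1$. Thus there are at most
$b!(q-b)!=\omega$ successors, as required. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{t2}:} Here $P$ is the transition matrix of the $s$-walk on
$K_n^r$. Let $P_0$ be the orthogonal projection onto the constant vectors. The vertices
appended during $r$ steps can be coupled with independent uniform vertices, with
failure probability $O(1/n)$. After these steps the stop consists of appended
vertices. Hence the absolute row sums of $P^r-P_0$ are $O(1/n)$, while its absolute
column sums are at most $2$. Since $PP_0=P_0P=P_0$, Schur's test gives
$$\|(P-P_0)^r\|=\|P^r-P_0\|=O(n^{-1/2}).$$
So $\mu P$ has the simple eigenvalue $\mu$, and its other eigenvalues are $o(1)$. The
Neumann series shows that for $|z|\geq1$,
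$$\|(z-\mu P)^{-1}\|\leq|z-\mu|^{-1}+(\log n)^{O(1)}.$$
Apply parts 2 and 3 of Theorem \ref{t1}, with $K$ large, with any fixed
$\epsilon<\sqrt{1+c}-1$, and with the disc of radius $1/\log n$ about $\mu$. This disc
contains exactly one eigenvalue of $B^{(s)}$, and all others have modulus less than
$(1+\epsilon)\sqrt\mu$. Letting $\epsilon$ tend to $0$ slowly proves the theorem.
\hfill$\square$

\end{document}
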